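\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[parfill]{parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{Short Proofs of Uniqueness for 3D Tomographic Phase Retrieval and Unwrapping}
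\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of Fannjiang's uniqueness theorems for recovering a discrete 3D object from diffraction patterns.

(i) {\em Reduction to (phase) projections} -- For a strong phase object, one coded pattern determines the phase projection, because two polynomials read off the edges of the mask are coprime. For an arbitrary array with at least three nonzero entries, a coded and an uncoded pattern suffice up to a constant phase. Neither proof uses irreducibility or common lines.
(ii) {\em Phase unwrapping} -- A finely spaced chain of directions starting at a coordinate axis determines the object, with an explicit spacing and no diversity condition.
(iii) {\em Projection tomography} -- The lemma behind (ii) also shows that $n$ generic projections determine $n^3$ voxels.

As applications, $n+1$ random directions, or $4n+1$ equally spaced ones about a single axis, are shown to unwrap the phase.
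\end{abstract}

\maketitle

\section{Introduction}

A far-field detector records the intensity of a scattered X-ray or electron wave and discards its phase. Imaging a 3D specimen from such records takes two inversions. The wave leaving the specimen must first be found from intensities, which is phase retrieval. That wave shows the line integrals of the specimen only modulo a period, and the missing multiples of the period must then be found, which is phase unwrapping.

Fannjiang \cite{F} developed a discrete uniqueness theory for both steps. His main theorem (Corollary 4.4 there) says that a strong phase object is determined by its diffraction patterns over a finely spaced tilt scheme. It is the conjunction of a reduction theorem (Theorems 3.1 and 3.2 there) and an unwrapping theorem (Theorem 4.1 there).

The reduction in \cite{F} starts from the almost sure irreducibility of the $z$-transform of a randomly masked array \cite{F12}. Irreducibility leaves the translates and twin images of the masked array as competitors, and these are excluded case by case in separate appendices. The unwrapping proof shrinks the support of the ambiguity from a plane to a line to a point, using directions from different coordinate families.

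Our purpose is to prove both halves directly. The proofs use only the discrete Fourier transform, root counting and unique factorization of polynomials. No result of \cite{F} or \cite{F12} is invoked.

\subsection{Forward model}

A wave of wavenumber $\kappa$ crosses an object $f$ in the direction $\bt$. Let $f_\bt$ be the projection of $f$ along $\bt$. For a {\em strong phase object} the exit wave is the {\em phase projection} $e^{\im\kappa f_\bt}$. For a {\em weak phase object} in dark field it is proportional to $f_\bt$. An exit wave $u$ produces the uncoded pattern $|\cF u|^2$ or, behind a phase mask $\mu$, the coded pattern $|\cF(\mu\odot u)|^2$. Here $\cF$ is the Fourier transform and $\odot$ is the entrywise product. See \cite[Section 1.1]{F} for the derivation.

\subsection{Contributions}

\begin{itemize}
\item[\bf 1)] {\bf (Phase) projection recovery.}
Theorem \ref{thm:strong} obtains Theorems 3.1, 3.2 and Corollary 3.3 of \cite{F} from one argument, with one pattern instead of two. Theorem \ref{thm:pair} contains Theorem 3.4 of \cite{F} and gives a second proof of Theorem 3.1 there.

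\item[\bf 2)] {\bf Phase unwrapping.}
Theorem \ref{thm:unwrap} and Corollary \ref{cor:main} give Theorem 4.1 and Corollary 4.4 of \cite{F} with fewer conditions on the directions. The angular spacing required in \cite{F} is a ``sufficiently small $\ep=\mathcal O(1/n)$''. That order comes from a rough estimate $L=\mathcal O(n)$ for the Lipschitz constant $L$ of $\bt\mapsto f_\bt$. We prove the explicit threshold $\min\{1/(14n),1/(4L)\}$. It is valid for every $L$, and it has order $1/n$ under the same estimate (Remark \ref{rmk:eps}).

\item[\bf 3)] {\bf Projection tomography.}
Theorem 5.1 of \cite{F} follows in two lines from the lemmas already needed for unwrapping (Theorem \ref{thm:tomo}).
\end{itemize}

Several ingredients are old. Peeling rows off an autocorrelation, starting from known boundary values, is the method of Hayes and Quatieri \cite{HQ}. Fienup \cite{Fie} showed that known edges alone do not ensure uniqueness. Known backgrounds are also exploited in \cite{YW,AA}, and coprimality serves as a uniqueness criterion in \cite{RDN}. What we add is that zero padding makes the edge of the mask such a boundary, and that randomness makes every peeling step unambiguous. The finiteness of the uncoded ambiguity is classical \cite{BS,Hay}. The continuity and Vandermonde ideas in Section \ref{sec:unwrap} come from \cite{F}, and the last step there is Itoh's \cite{Itoh}.

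\subsection{Outline}

Section \ref{sec:discrete} fixes the discrete model and proves two lemmas on Fourier slices. Section \ref{sec:reduce} states the reduction theorems, which are proved in Appendices \ref{appA} and \ref{appB}. Section \ref{sec:unwrap} proves the unwrapping theorem and the main theorem, and then treats two tilt schemes. Section \ref{sec:weak} concerns weak phase objects, and Section \ref{sec:final} records what is not covered.

\section{Discrete set-up}\label{sec:discrete}

We use the model of \cite{F}, whose projections are those of \cite{AS}. Let $n\ge3$ be odd and put
\[
N=n-1,\qquad p=2n-1=2N+1 .
\]
For odd $m$, let $\IZ_m$ be the set of integers of absolute value at most $(m-1)/2$. Thus $\IZ_p=\{-N,\dots,N\}$. The class $O_n$ consists of the complex functions on $\IZ_n^3$, extended by zero. An {\em array} is a complex function on $\IZ_p^2$. The $k$-th {\em layer} of $f\in O_n$ is the array $f^{(k)}=f(\cdot,\cdot,k)$. The unit of length is chosen so that $\kappa=\pi$.

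Directions fall into three families according to their largest component. A direction of the $z$-family is written $\bt=(\bs,1)$, with {\em slope} $\bs=(\alpha,\beta)\in[-1,1]^2$. The corresponding projection $f_\bt=f_\bs$ is the array
\begin{equation}\label{proj}
f_\bs(\bc)=\sum_{k\in\IZ_n}\sum_{\bx\in\IZ_n^2}f^{(k)}(\bx)\,D_p(c_1+k\alpha-x_1)\,D_p(c_2+k\beta-x_2),
\end{equation}
where $D_p(\tau)=p^{-1}\sum_{l\in\IZ_p}e^{2\pi\im l\tau/p}$. The other two families are defined by permuting the axes.

\subsection{Fourier slices}

For an array $u$ and $\bxi\in\IZ_p^2$, let $\widehat u(\bxi)=\sum_\bx u(\bx)e^{-2\pi\im\bxi\cdot\bx/p}$. Inserting the definition of $D_p$ in \eqref{proj} gives the slice formula
\begin{equation}\label{slice}
\widehat f_\bs(\bxi)=\sum_{k\in\IZ_n}\widehat{f^{(k)}}(\bxi)\,e^{2\pi\im k\,\bs\cdot\bxi/p}.
\end{equation}
Call $h\in O_n$ {\em flat} if $h^{(k)}=0$ for all $k\ne0$. By \eqref{slice}, a flat $h$ has $h_\bs=h^{(0)}$ for every $\bs$.

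A set $S$ of slopes {\em resolves} $\bxi\in\IZ_p^2$ if the numbers $\bs\cdot\bxi$, $\bs\in S$, take at least $n$ values modulo $p$. We call $S$ {\em resolving} if, for each of $n$ values of $\xi_2$, it resolves $(\xi_1,\xi_2)$ for $n$ values of $\xi_1$. The roles of the two coordinates may be interchanged.

\begin{lem}\label{lem:flat}
Let $S$ be resolving and $h\in O_n$. If $h_\bs-h_{\bs'}$ is a constant array for all $\bs,\bs'\in S$, then $h$ is flat.
\end{lem}

\begin{proof}
A sum $\sum_{k\in\IZ_n}a_kz^k$ with $n$ distinct nonzero roots has all $a_k=0$. We use this three times.

A resolved $\bxi$ is nonzero, so $\widehat h_\bs(\bxi)$ has the same value $C$ for all $\bs\in S$. By \eqref{slice}, the sum $\sum_k\widehat{h^{(k)}}(\bxi)z^k-C$ has $n$ distinct roots on the unit circle. Hence $\widehat{h^{(k)}}(\bxi)=0$ for $k\ne0$. Since $h^{(k)}$ is supported in $\IZ_n^2$, its transform is a sum of the same form in each of the variables $e^{-2\pi\im\xi_1/p}$ and $e^{-2\pi\im\xi_2/p}$. Counting roots in the first variable and then in the second gives $h^{(k)}=0$.
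\end{proof}

The {\em diversity condition} of \cite{F} on slopes $\bs_1,\dots,\bs_n\in(-1,1)^2$ is
\begin{equation}\label{div}
\bs_1\cdot\bxi,\ \dots,\ \bs_n\cdot\bxi\quad\text{are distinct for every nonzero }\bxi\in\IZ_p^2 .
\end{equation}

\begin{lem}\label{lem:div}
Slopes satisfying \eqref{div} form a resolving set.
\end{lem}

\begin{proof}
If $0<|\xi_1|+|\xi_2|\le N$, the numbers in \eqref{div} lie in $(-N,N)$, so they are distinct modulo $p$. For each $\xi_2\in\IZ_n$, at least $n$ values of $\xi_1$ satisfy this inequality.
\end{proof}

\subsection{Diffraction patterns}

Let $\cF u(\bw)=\sum_{\bx\in\IZ_p^2}u(\bx)e^{-2\pi\im\bx\cdot\bw}$. The pattern $|\cF u|^2$ is the trigonometric polynomial whose coefficients are the autocorrelations $\sum_\by u(\by+\bk)\overline{u(\by)}$. It is determined by its samples on $(2p-1)^{-1}\IZ_{2p-1}^2$, so patterns with equal samples agree for all $\bw$.

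As in \cite{F}, the snapshot in direction $\bt$ is taken of a translate $f^*_\bt=f_\bt(\cdot+\bl_\bt)$. Indices are read modulo $p$, and the same $\bl_\bt\in\IZ^2$ applies to both objects under comparison.

\section{Reduction to (phase) projection}\label{sec:reduce}

The mask is that of \cite{F}.

\begin{quote}
{\bf Mask Assumption:} $\mu(\bx)=e^{\im\phi(\bx)}$ for $\bx\in\IZ_p^2$, where the $\phi(\bx)$ are independent real random variables without atoms.
\end{quote}

We use only one consequence of it. Given all the other entries, any one entry of $\mu$ almost surely avoids any prescribed finite set.

\subsection{Strong phase objects}

Diffraction patterns do not see a constant phase factor, so some normalization is needed to determine $e^{\im\kappa f_\bt}$ exactly. In \cite{F} it is zero padding. The translated projections are assumed throughout Section 3 there to be supported in $\IZ_n^2$, and padding is applied to both objects in Appendices A and B there. We need less.

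\begin{quote}
{\bf Support Assumption:} $f^*_\bt$ and $g^*_\bt$ vanish at the pixels $\bx$ with $\max(|x_1|,|x_2|)=N$.
\end{quote}

\begin{thm}\label{thm:strong}
Under the Mask Assumption, the following holds almost surely for all $f,g\in O_n$ and all $\bt$ satisfying the Support Assumption. If
\begin{equation}\label{coded}
|\cF(\mu\odot e^{\im\kappa g^*_\bt})|^2=|\cF(\mu\odot e^{\im\kappa f^*_\bt})|^2,
\end{equation}
then $e^{\im\kappa g_\bt}=e^{\im\kappa f_\bt}$.
\end{thm}

See Appendix \ref{appA} for the proof. The idea is that the phase projection equals $1$ on the boundary, so the top and bottom rows of the mask act as known reference waves.

Theorem 3.1 of \cite{F} assumes \eqref{coded} together with an uncoded pattern. Theorem 3.2 and Corollary 3.3 of \cite{F} assume \eqref{coded} in several directions together with a condition on common sets. All three follow by applying Theorem \ref{thm:strong} in each direction. The uncoded pattern and the common-set condition are not needed, and the exceptional set of masks does not depend on the object.

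\subsection{Weak phase objects}

In dark field the padded boundary carries no reference wave, and we use a pair of patterns.

\begin{thm}\label{thm:pair}
Let $u$ be a fixed array with at least three nonzero entries. Under the Mask Assumption, almost surely every array $v$ with
\begin{equation}\label{pair}
|\cF v|^2=|\cF u|^2\qquad\text{and}\qquad|\cF(\mu\odot v)|^2=|\cF(\mu\odot u)|^2
\end{equation}
equals $e^{\im\theta}u$ for some $\theta\in\IR$.
\end{thm}

See Appendix \ref{appB} for the proof. The idea is to use the {\em uncoded} pattern first. It leaves finitely many candidates, which do not depend on the mask and so can be tested against the mask one at a time.

A set not contained in a line has at least three points, so $u=f_\bt^*$ gives Theorem 3.4 of \cite{F}. The choice $u=e^{\im\kappa f^*_\bt}$ gives
\begin{equation}\label{wrapped}
e^{\im\kappa g_\bt}=e^{\im\theta_\bt}e^{\im\kappa f_\bt}\qquad\text{for some }\theta_\bt\in\IR,
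\end{equation}
without the Support Assumption. One pixel at which both projections vanish forces $e^{\im\theta_\bt}=1$, which proves Theorem 3.1 of \cite{F} again.

\section{Phase unwrapping}\label{sec:unwrap}

We start from \eqref{wrapped}, with arbitrary constants $\theta_\bt$. Put $h=g-f$. Since $\kappa=\pi$, relation \eqref{wrapped} implies
\begin{equation}\label{even}
h_\bt(\bc)-h_\bt(\bc')\in2\IZ\qquad\text{for all }\bc,\bc'\in\IZ_p^2 .
\end{equation}

A set $\cT$ of directions is {\em $\ep$-connected} if any two members are joined by a finite chain in $\cT$ whose consecutive angles are at most $\ep$. An object satisfies the {\em Itoh condition} if its values at adjacent points of $\IZ_n^3$ differ by less than $\pi/\kappa=1$. As in the proof in \cite{F}, this is required of both $f$ and $g$. An object $f$ is {\em $L$-regular} if, within each family,
\[
|f_\bs(\bc)-f_{\bs'}(\bc)|\le L\,|\bs-\bs'|\qquad\text{for all }\bs,\bs',\bc .
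\]
Every object is $L$-regular for some $L>0$.

\begin{thm}\label{thm:unwrap}
Let $f,g\in O_n$ be $L$-regular and satisfy the Itoh condition. Let $\cT$ contain a coordinate axis and a direction making an angle of at least $\pi/6$ with that axis. Suppose that $\cT$ is $\ep$-connected with
\[
0<\ep<\min\Big\{\frac1{14n},\frac1{4L}\Big\}.
\]
If \eqref{wrapped} holds for all $\bt\in\cT$, then $g=f$.
\end{thm}

\begin{rmk}
Each of the three sets in Theorem 4.1 of \cite{F} contains an axis and a direction more than $\pi/4$ away from it. For example, the first contains $(0,0,1)$ and $(1,\alpha_1,\beta_1)$. Theorem \ref{thm:unwrap} therefore covers all three, without using the diversity condition or the auxiliary direction $(0,\alpha_0,\beta_0)$.
\end{rmk}

\begin{rmk}\label{rmk:eps}
The estimate used in \cite{F} is $L=\mathcal O(n)$, and with it our threshold is a constant times $1/n$. That estimate is a hypothesis on the objects and does not follow from the Itoh condition. Indeed, let $f(1,0,k)=\frac12\operatorname{sgn}k$ and $f=0$ elsewhere. At $\bs=0$ we have $|\partial_\alpha f_\bs(0)|=\frac12|D_p'(-1)|\sum_k|k|\ge(n^2-1)/8$.

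For an arbitrary object one may take $L=2n^3\max|f|$. This follows from \eqref{slice} and Fourier inversion, since $2\pi|\bxi|/p<\sqrt2\pi$, $\sum_k|k|<n^2/4$, and $p^{-2}\sum_{\bxi}|\widehat{f^{(k)}}(\bxi)|\le n\max|f|$ by Parseval's identity.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:unwrap}]
By symmetry, let the axis be $(0,0,1)$. Follow a chain from it towards the other direction, and stop at the first member whose angle with the axis is at least $\pi/6$. The chain stays within $\pi/4$ of the axis, so it lies in the $z$-family. Its slopes $\bs_0,\dots,\bs_m$ satisfy
\[
\bs_0=0,\qquad|\bs_m|\ge1/\sqrt3,\qquad|\bs_j-\bs_{j-1}|\le2\ep .
\]
The last bound holds because $|\bs-\bs'|\le|(\bs,1)\times(\bs',1)|$ and these vectors have length at most $\sqrt2$.

{\em Step 1: consecutive projections of $h$ differ by a constant.}
The entries of $h_{\bs_j}-h_{\bs_{j-1}}$ have modulus at most $4L\ep<1$. By \eqref{even}, any two of them differ by an even integer. So they are all equal.

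{\em Step 2: the chain is resolving.}
One coordinate of $\bs_m=(\alpha,\beta)$, say $\alpha$, has modulus at least $1/\sqrt6$. For $\bxi\in\IZ_p^2$, the numbers $\bs_j\cdot\bxi$ run from $0$ to $\bs_m\cdot\bxi$ in steps of size at most $\delta=2\sqrt2N\ep$. If $|\bs_m\cdot\bxi|\ge n\delta$, they visit each of the $n$ intervals $[0,\delta),\dots,[(n-1)\delta,n\delta)$, or each of their negatives. Since $n\delta<p$, such a $\bxi$ is resolved. For fixed $\xi_2$, the opposite inequality confines $\xi_1$ to an interval of length
\[
2n\delta/|\alpha|\le8\sqrt3\,nN\ep<N .
\]
This leaves at least $p-N=n$ values of $\xi_1$ for which $\bxi$ is resolved. By Step 1 and Lemma \ref{lem:flat}, $h$ is flat.

{\em Step 3: a flat $h$ vanishes.}
The projections of $h$ in this family all equal $h^{(0)}$, which is zero outside $\IZ_n^2$. By \eqref{even}, every entry of $h^{(0)}$ is an even integer. Since $h^{(1)}=0$, the Itoh condition gives
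\[
|h(\bx,0)|=|h(\bx,0)-h(\bx,1)|<2,\qquad\bx\in\IZ_n^2 .
\]
Hence $h=0$.
\end{proof}

The main theorem of \cite{F} follows.

\begin{cor}\label{cor:main}
Let $\cT$, $\ep$ and $L$ be as in Theorem \ref{thm:unwrap}, and let the Mask Assumption hold. Among the $L$-regular objects satisfying the Itoh condition, a given object $f$ is almost surely determined by either of the following:
\begin{itemize}
\item[(i)] the coded and uncoded patterns of $e^{\im\kappa f^*_\bt}$, $\bt\in\cT$;
\item[(ii)] the coded patterns alone, under the Support Assumption.
\end{itemize}
\end{cor}

\begin{proof}
Replace $\cT$ by a finite chain joining the two distinguished directions. Almost surely, any $g$ with the same data satisfies \eqref{wrapped} along the chain, by Theorem \ref{thm:pair} in case (i) and by Theorem \ref{thm:strong} in case (ii). Apply Theorem \ref{thm:unwrap}.
\end{proof}

Part (i) needs no support hypothesis. This is useful because $D_p$ has tails, so an oblique projection need not vanish on the boundary.

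\subsection{Tilt schemes for phase unwrapping}

Corollary \ref{cor:main} is complete without this subsection. Here we show that for random and for equally spaced tilts, both proposed in \cite{F}, $\mathcal O(n)$ directions suffice whatever the size of $L$.

\subsubsection{Random tilt}

One direction more than in ordinary tomography is enough. A similar phenomenon is known in modulo compressed sensing \cite{PSM}.

\begin{prop}\label{prop:random}
Let $\bs_1,\dots,\bs_n$ satisfy \eqref{div}. For every slope $\bs_{n+1}$ outside a countable union of lines, any $f,g\in O_n$ satisfying the Itoh condition and \eqref{wrapped} in these $n+1$ directions are equal.
\end{prop}

\begin{proof}
The linear map $h\mapsto\big(h_{\bs_l}(\bc)-h_{\bs_l}(0)\big)_{l\le n,\ \bc}$ is injective on $O_n$. Indeed, an element of its kernel is flat by Lemmas \ref{lem:flat} and \ref{lem:div}, and then $h^{(0)}=h_{\bs_1}$ is constant, hence zero. So only countably many $h$ satisfy \eqref{even} at $\bs_1,\dots,\bs_n$.

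Take one of them that is not flat. Some layer $h^{(k)}$ with $k\ne0$ is nonzero, hence nonconstant, so $\widehat{h^{(k)}}(\bxi)\ne0$ for some $\bxi\ne0$. By \eqref{slice}, $\widehat h_\bs(\bxi)$ is a nonconstant trigonometric polynomial in $\bs\cdot\bxi$. If \eqref{even} holds at $\bs$, this polynomial takes a value in the countable ring $\IZ[e^{2\pi\im/p}]$. That confines $\bs$ to countably many lines.

If $\bs_{n+1}$ avoids all the lines so obtained, $g-f$ must be flat, and Step 3 above applies.
\end{proof}

Independent slopes with densities on $(-1,1)^2$ meet these conditions almost surely.

\subsubsection{Deterministic tilt}

For equally spaced slopes we replace the first difference in Step 1 by a difference of high order. This device comes from unlimited sampling \cite{BKR} and is used for the modulo Radon transform in \cite{BBK}. We apply it along the tilt.

\begin{prop}\label{prop:equal}
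Let $q\ge4n$ and $\bs_l=(0,l/q)$ for $l=0,\dots,q$. Let $f,g\in O_n$ satisfy the Itoh condition and $|f|,|g|\le n$. If \eqref{wrapped} holds in these directions, then $g=f$.
\end{prop}

\begin{proof}
For $\bxi\in\IZ_p^2$ put $\lambda_k=e^{2\pi\im k\xi_2/(pq)}$, $k\in\IZ_n$. The arguments of these numbers are less than $\pi/8$ in modulus, so $|\lambda_k-1|<1/2$. Let $\Delta$ be the forward difference in $l$. For $0\le l<n$, formula \eqref{slice} gives
\begin{equation}\label{diff}
\Delta^{3n}\widehat h_{\bs_l}(\bxi)=\sum_{k\in\IZ_n}\widehat{h^{(k)}}(\bxi)\,(\lambda_k-1)^{3n}\lambda_k^l .
\end{equation}
The right side has modulus at most $2n^4\,8^{-n}<1$. By Fourier inversion, so does every entry of $\Delta^{3n}h_{\bs_l}$. These entries differ by even integers, so they are equal, and \eqref{diff} vanishes for $\bxi\ne0$.

If $\xi_2\ne0$, the $\lambda_k$ are distinct and only $\lambda_0$ equals $1$. The $n$ equations then form a Vandermonde system, which gives $\widehat{h^{(k)}}(\bxi)=0$ for $k\ne0$. Counting roots as in Lemma \ref{lem:flat} shows that $h$ is flat, and Step 3 applies.
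\end{proof}

The bound $|f|\le n$ is automatic when the Itoh condition holds for the zero-padded object. These directions are part of the deterministic scheme in \cite[Section 4.2.2]{F}. They form a single-axis tilt, which is regarded there as insufficient. The ambiguity they leave is flat, however, and the Itoh condition removes it.

\section{Uniqueness with weak phase objects}\label{sec:weak}

The next statement is Theorem 5.1 of \cite{F}.

\begin{thm}\label{thm:tomo}
Let $\cT$ consist of $n$ directions of one family whose slopes satisfy \eqref{div}. If $f,g\in O_n$ and $g_\bt=e^{\im\theta}f_\bt$ for all $\bt\in\cT$, with $\theta$ independent of $\bt$, then $g=e^{\im\theta}f$.
\end{thm}

\begin{proof}
The projections of $h=g-e^{\im\theta}f$ vanish on $\cT$. By Lemmas \ref{lem:flat} and \ref{lem:div}, $h$ is flat, and then $h^{(0)}=h_\bt=0$.
\end{proof}

By \eqref{slice} at $\bxi=0$, the entries of every projection of $f$ sum to $\sum f$. If $\sum f\ne0$, the phases supplied by Theorem \ref{thm:pair} in different directions therefore coincide. Thus $n$ pairs of patterns almost surely determine such an object up to a constant phase, provided each projection has at least three nonzero entries.

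\section{Discussion}\label{sec:final}

We have not treated weak phase objects observed through coded patterns alone (Theorems 3.5, 3.7 and 5.4 of \cite{F}). Those results originate in \cite{F12,F22} and play no part in the strong phase theorem. All our statements concern exact data and say nothing about stability.

One question about the spacing remains. We do not know whether $\ep=c/n$, with an absolute constant $c$, works for every chain and every pair of objects satisfying the Itoh condition. By Remark \ref{rmk:eps}, the continuity argument does not give this, either here or in \cite{F}. Propositions \ref{prop:random} and \ref{prop:equal} avoid the issue for generic and for equally spaced directions.

\appendix

\section{Proof of Theorem \ref{thm:strong}}\label{appA}

From the top and bottom rows of the mask form the polynomials
\[
P(z)=\sum_{m\in\IZ_p}\mu(m,N)\,z^{N+m},\qquad Q(z)=\sum_{m\in\IZ_p}\overline{\mu(m,-N)}\,z^{N-m},
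\]
both of degree $2N$. Condition on every entry of $\mu$ except $P(0)=\mu(-N,N)$. Each root of $Q$ is a root of $P$ for exactly one value of $P(0)$. Hence $P$ and $Q$ are almost surely coprime. Fix such a mask. The rest of the proof is deterministic.

Let $a=\mu\odot e^{\im\kappa f^*_\bt}$ and $b=\mu\odot e^{\im\kappa g^*_\bt}$. For $j\in\IZ_p$ and $|z|=1$ put
\[
A_j=\sum_m a(m,j)z^m,\qquad B_j=\sum_m b(m,j)z^m,\qquad W_j=B_j-A_j .
\]
By the Support Assumption, $a=b=\mu$ on the boundary. So $W_{\pm N}=0$, and every $W_j$ involves only powers $z^m$ with $|m|<N$.

Suppose $a\ne b$, and let $r<N$ be the largest $|j|$ with $W_j\ne0$. Equation \eqref{coded} says that $|\sum_jB_jw^j|^2=|\sum_jA_jw^j|^2$ for $|z|=|w|=1$. Comparing the coefficients of $w^{N+r}$ gives
\[
\sum_{j=r}^{N}\Big(B_j\overline{B_{j-N-r}}-A_j\overline{A_{j-N-r}}\Big)=0 .
\]
For $r<j<N$, both indices exceed $r$ in absolute value, so the term vanishes. The two end terms leave $W_r\overline{A_{-N}}+A_N\overline{W_{-r}}=0$. Multiplying by $z^{2N}$, we obtain
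\[
\big(z^NW_r\big)\,Q+P\,\big(z^N\overline{W_{-r}}\big)=0 .
\]
On $|z|=1$ the two brackets are polynomials in $z$ of degree less than $2N$, so this is an identity of polynomials. By coprimality $P$ divides $z^NW_r$, which has smaller degree. Hence $W_r=0$, and then $W_{-r}=0$, contrary to the choice of $r$.

Thus $a=b$. Dividing by $\mu$ and undoing the translation gives $e^{\im\kappa g_\bt}=e^{\im\kappa f_\bt}$. \qed

\section{Proof of Theorem \ref{thm:pair}}\label{appB}

Associate with $u$ the polynomials
\[
U=\sum_\bx u(\bx)\,z^{N+x_1}w^{N+x_2},\qquad U^\sharp=\sum_\bx\overline{u(\bx)}\,z^{N-x_1}w^{N-x_2},
\]
and define $V,V^\sharp$ from $v$ in the same way. The first equation in \eqref{pair} gives $VV^\sharp=UU^\sharp$ for $|z|=|w|=1$, and hence in $\IC[z,w]$. By unique factorization, the nonzero polynomial $UU^\sharp$ has finitely many divisors up to scalars. The equality $|\cF v|=|\cF u|$ fixes the modulus of the scalar. So, up to a constant phase, $v$ belongs to a finite list that depends only on $u$. A constant phase does not affect \eqref{pair}, so it suffices to treat one fixed $v$, independent of the mask.

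Put $E(\bx,\by)=v(\bx)\overline{v(\by)}-u(\bx)\overline{u(\by)}$, with arrays extended by zero. Suppose first that $E(\by+\bk,\by)\ne0$ for some $\by$ and some $\bk\ne0$. At lag $\bk$, the second equation in \eqref{pair} reads
\[
\sum_\by E(\by+\bk,\by)\,\mu(\by+\bk)\,\overline{\mu(\by)}=0 .
\]
Among the $\by$ with a nonzero coefficient, choose $\by_0$ maximizing $\by\cdot\bk$. The entry $\mu(\by_0+\bk)$ occurs in that term only. Given the other entries, the equation holds for just one value of it, and so has probability zero.

Otherwise $E(\bx,\by)=0$ whenever $\bx\ne\by$. Choose distinct pixels $\bx,\by_1,\by_2$ at which $u\ne0$. Then
\[
|v(\bx)|^2=\frac{|v(\bx)v(\by_1)|\,|v(\bx)v(\by_2)|}{|v(\by_1)v(\by_2)|}=|u(\bx)|^2,
\]
so $v(\bx)=e^{\im\theta}u(\bx)$ for some $\theta$. The equations $E(\by,\bx)=0$ now give $v(\by)=e^{\im\theta}u(\by)$ at every other pixel. \qed

\end{document}
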